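\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{cost}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Twin-width and linear minors: a short proof via echelon forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

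\begin{abstract}
Bonnet, Giocanti, Ossona de Mendez, and Thomass\'e proved that, over a finite
field, bounded twin-width of a matrix class is equivalent to the exclusion of a
linear minor. Their proof combines first-order transductions with modular
counting and a Ramsey-type structure theorem for ordered matrices. We give a
short proof whose only outside ingredient is the Marcus--Tardos theorem. Its main
step replaces each column part of a division by a random sum of its columns, puts
each row part in echelon form, and observes that a grid of pivots yields every
small matrix as a linear minor. It follows that a matrix over $\F_q$ excluding a
$k\times k$ linear minor has twin-width at most $q^{2^{\Oo(k^2)}}$. The same
lemmas show that matrix products preserve bounded twin-width.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the grid theorem of Robertson and Seymour~\cite{RS}, the graph classes of
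bounded treewidth are those that exclude a planar minor.
Twin-width~\cite{TW1} has a similar characterization on matrices, whose rows and
columns come with a fixed order. The role of minors is played by \emph{linear
minors}, obtained by replacing intervals of rows and intervals of columns with
linear combinations of their members (see Section~\ref{sec:prelim} for
definitions). The characterization is due to Bonnet, Giocanti, Ossona de Mendez,
and Thomass\'e, and is the main structural theorem of \emph{Twin-width~V}.

\begin{theorem}[{\cite[Theorem 1]{TW5}}]\label{thm:main}
Let $\mathcal M$ be a matrix class over a finite field. The twin-width of
$\mathcal M$ is bounded if and only if there is a matrix that is a linear minor
of no member of $\mathcal M$.
\end{theorem}

Both implications are proved in~\cite{TW5} with substantial tools. For the first,
linear minors are expressed by a transduction in first-order logic with modular
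counting, and the transduction theorem of~\cite{TW1} is extended to that logic.
The second relies on the structure theory of \emph{Twin-width~IV}~\cite{TW4}
(see also~\cite{ST,Geniet}). There, large twin-width gives a \emph{rich division}.
A rich division gives a division whose cells all have high rank, that is, large
\emph{grid rank}. Ramsey arguments turn the latter into a \emph{rank Latin
division}, from which the linear minors are finally extracted in~\cite{TW5}.
The introduction of~\cite{TW5} also states, without proof, that bounded grid rank
is equivalent to excluding a linear minor. This suggests a route without logic,
but one that still rests on the grid rank theorem of~\cite{TW4}.

In this paper we prove Theorem~\ref{thm:main} from the Marcus--Tardos
theorem~\cite{MT}, which also underlies the earlier proof, and elementary linear
algebra. We use no logic, no Ramsey argument, and no grid rank theorem. The
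bounds are explicit.

\begin{theorem}\label{thm:bounds}
Let $M$ be a matrix over $\F_q$.
\begin{enumerate}
\item[$(i)$] If $\tww(M)\leq d$, then $M$ excludes as a linear minor a square
$0,1$-matrix of order $(d+2)(2d^2+5)$ that depends only on $d$.
\item[$(ii)$] If $M$ excludes some $k\times k$ matrix as a linear minor, then
$\tww(M)\leq q^{2^{\Oo(k^2)}}$.
\end{enumerate}
\end{theorem}

The simplification comes from using the freedom to take linear combinations
\emph{before} looking for a grid. Given a division, we compress each column part
into a single random column. The result is a linear minor, so it still excludes
whatever $M$ excludes. Each of its cells has only one column, so there are no
cells of high rank to treat separately. We then put each row part in echelon
form. A large grid of pivots would produce any prescribed $k\times k$ matrix, by
solving triangular linear systems. Hence there are only linearly many pivots.
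As the compression loses only a constant factor in expectation, a typical row
part of $M$ has small rank outside a few column parts. This is the property
needed to build a contraction sequence greedily.

To our knowledge this step (Lemmas~\ref{lem:pivots} and~\ref{lem:cost}) is new.
It replaces the whole passage from rich divisions to linear minors. The
surrounding arguments are adapted from earlier work, and we prove them in full.
The greedy fusion in Lemma~\ref{lem:chain} goes back to Guillemot and
Marx~\cite{GM}, and is used in~\cite{TW1,TW4}. Lemmas~\ref{lem:easy}
and~\ref{lem:sequence} are linear-rank versions of the two arguments
of~\cite{TW4} that relate twin-width to rich divisions, and our \emph{cost} is a
variant of the richness defined there. Applying the Marcus--Tardos theorem to the
cells where a new vector appears is also an idea of~\cite{TW4}. Random subset sums
are used as in Freivalds' test~\cite{Freivalds}.

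Modular counting is used again in~\cite{TW5} to bound the twin-width of a
product. Our lemmas give this result too.

\begin{theorem}[{\cite[Theorem 4]{TW5}}]\label{thm:product}
There is a computable function $f$ such that $\tww(AB)\leq f(d,q)$ whenever $A$
and $B$ are matrices over $\F_q$ of twin-width at most $d$ whose product is
defined.
\end{theorem}

We do not revisit the logical and algorithmic results of~\cite{TW5}. Simpler or
more general algorithms for multiplying matrices of bounded twin-width have since
been given in~\cite{BGKM,KLO,BDPST}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$. For subsets $X,Y$ of a totally ordered set, $X<Y$
means that every element of $X$ precedes every element of $Y$.

\subsection{Matrices and their divisions}

A matrix $M$ has finite, non-empty, totally ordered sets $R$ of rows and $C$ of
columns. Its restriction to $X\subseteq R$ and $Y\subseteq C$ is $M[X,Y]$. We
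denote the linear rank by $\rk$, with the value $0$ if $X$ or $Y$ is empty. A
\emph{matrix class} is a submatrix-closed set of matrices; we will not need this
closure property.

A \emph{division} $\cD=(\cR,\cC)$ consists of a partition $\cR$ of $R$ and a
partition $\cC$ of $C$ into non-empty intervals, called the \emph{row parts} and
the \emph{column parts}. Its \emph{cells} are the submatrices $M[I,J]$ with
$I\in\cR$ and $J\in\cC$. A \emph{fusion} replaces two consecutive row parts, or
two consecutive column parts, by their union.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{thm:mt}
For each integer $t\geq1$ there is an integer $\mt(t)\geq 1$ with the following
property. If an $m\times n$ $0,1$-matrix has at least $\mt(t)\max(m,n)$ entries
equal to $1$, then it has a division with $t$ row parts and $t$ column parts in
which every cell contains a $1$.
\end{theorem}

One can take $\mt(t)=2^{\Oo(t)}$~\cite{Fox,CK}. This only matters for the
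numerical bounds.

\subsection{Contraction sequences and twin-width}

As in~\cite{TW5}, we regard $M$ as an ordered binary structure on $V=R\uplus C$,
with $R<C$. Two disjoint non-empty sets $X,Y\subseteq V$ are \emph{homogeneous}
if all the pairs in $X\times Y$ have the same atomic type. Explicitly, this means
that
\begin{itemize}
\item each of $X,Y$ is contained in $R$ or in $C$,
\item $X<Y$ or $Y<X$, and
\item if one consists of rows and the other of columns, the submatrix they define
is constant.
\end{itemize}
We call \emph{blocks} the members of a partition of $V$. The \emph{red graph} of
the partition joins two distinct blocks when they are not homogeneous. A
\emph{$d$-sequence} goes from the partition into singletons to $\{V\}$, merging
two blocks at each step, so that all the red graphs have maximum degree at most
$d$. The \emph{twin-width} $\tww(M)$ is the least $d$ for which a $d$-sequence
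exists.

\subsection{Linear minors}

Let $M$ be a matrix over a field $\F$. A $k\times\ell$ matrix $N$ is a
\emph{linear minor} of $M$ if there are a division of $M$ with parts
$I_1<\dots<I_k$ and $J_1<\dots<J_\ell$, vectors $u_a\in\F^R$ supported on $I_a$,
and vectors $v_b\in\F^C$ supported on $J_b$, such that
\[
N[a,b]=u_a^{\mathsf T}Mv_b\qquad\text{for all $a\in[k]$ and $b\in[\ell]$.}
\]
Otherwise $M$ \emph{excludes} $N$.\footnote{This is the definition by weightings
in~\cite{TW5}, where linear minors are also described by repeatedly replacing two
consecutive rows or columns with a linear combination of them. The two
descriptions differ at most in whether a part of size one may be rescaled. This
does not affect Theorem~\ref{thm:main}: if the matrix obtained from $N$ by
doubling each row and column is a linear minor of $M$, then so is $N$, with all
parts of size at least two.}
The linear minor relation is transitive, contains the submatrix relation, and
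commutes with transposition. We say that $M$ is \emph{$k$-free} if it excludes
some $k\times k$ matrix. The transpose and the linear minors of a $k$-free matrix
are $k$-free.

\subsection{Organization}

Section~\ref{sec:pivots} contains the two new lemmas. In
Section~\ref{sec:equivalence} we prove Theorems~\ref{thm:main}
and~\ref{thm:bounds}. Section~\ref{sec:product}, which is not needed for them,
deals with products.

\section{Divisions of linear-minor free matrices}\label{sec:pivots}

From now on we set $c:=\mt(k^2)$. We first bound the total rank of the row parts
when there are few columns.

\begin{lemma}\label{lem:pivots}
Let $M$ be a $k$-free matrix with at most $n$ columns, and let $\cR$ be a
partition of its rows into at most $n$ intervals. Then
$\sum_{I\in\cR}\rk M[I,C]<cn$.
\end{lemma}

\begin{proof}
A \emph{pivot} of $I\in\cR$ is the position of the first non-zero entry of some
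vector in the row space of $M[I,C]$. Putting $M[I,C]$ in row echelon form shows
that $I$ has exactly $\rk M[I,C]$ pivots. Let $P$ be the $0,1$-matrix indexed by
$\cR\times C$ in which $P[I,j]=1$ when $j$ is a pivot of~$I$.

Suppose that the sum is at least $cn$. By Theorem~\ref{thm:mt}, $P$ has a division
with $k^2$ row parts and $k^2$ column parts, and a $1$ in every cell. Grouping the
row parts $k$ at a time gives intervals $I_1<\dots<I_k$ of rows of $M$. Name the
column parts
\[
J_{1,1}<\dots<J_{1,k}<J_{2,1}<\dots<J_{k,k},
\]
and let $J_b=J_{b,1}\cup\dots\cup J_{b,k}$. For all $a,b\in[k]$, the row space of
$M[I_a,C]$ contains a row vector $x_{a,b}$ whose first non-zero entry lies in
$J_{b,a}$; see Figure~\ref{fig:pivots}.

Fix $b$. The restrictions of $x_{1,b},\ldots,x_{k,b}$ to $J_b$ have their first
non-zero entries at distinct positions, so they are linearly independent. Hence
there is a vector $v_b$ supported on $J_b$ such that $x_{a,b}v_b=1$ for every $a$.

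Now fix $a$. For $b'<b$, the vector $x_{a,b}$ vanishes on $J_{b'}$, so
$x_{a,b}v_{b'}=0$. Thus the matrix $(x_{a,b}v_{b'})_{b,b'\in[k]}$ is triangular
with unit diagonal, and its rows span $\F^k$. Given any $k\times k$ matrix~$N$,
some linear combination $x_a$ of $x_{a,1},\ldots,x_{a,k}$ therefore satisfies
$x_av_b=N[a,b]$ for every $b$. As $x_a$ is in the row space of $M[I_a,C]$, we have
$x_a=u_a^{\mathsf T}M$ with $u_a$ supported on $I_a$. So every $k\times k$ matrix
is a linear minor of $M$, a contradiction.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{c|cc|cc}
 & J_{1,1} & J_{1,2} & J_{2,1} & J_{2,2}\\ \hline
x_{1,1} & \bullet & * & * & *\\
x_{1,2} & 0 & 0 & \bullet & *\\ \hline
x_{2,1} & 0 & \bullet & * & *\\
x_{2,2} & 0 & 0 & 0 & \bullet
\end{array}
\]
\caption{The vectors of Lemma~\ref{lem:pivots} for $k=2$. A bullet marks the part
containing the first non-zero entry, and the stars are arbitrary.}
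\label{fig:pivots}
\end{figure}

To handle column parts of any size, we allow each row part to discard some of
them, at a price of one each. The \emph{cost} of a row part $I$ in a division
$(\cR,\cC)$ is
\[
\cost(I):=\min_{\cS\subseteq\cC}\
\Bigl(|\cS|+\rk M\bigl[I,\,C\setminus{\textstyle\bigcup}\cS\bigr]\Bigr).
\]
This is the expression in Rado's theorem on independent
transversals~\cite{Rado}, although we will not use that theorem. The cost of a
column part is defined symmetrically.

\begin{lemma}\label{lem:cost}
In a division $(\cR,\cC)$ of a $k$-free matrix $M$ with $|\cR|,|\cC|\leq n$, the
row parts have total cost at most $3cn$. The same holds for the column parts.
\end{lemma}

\begin{proof}
By transposition we only need to treat the row parts. Let $J_1<\dots<J_\ell$ be
the column parts. Independently for each $j$, let $y_j$ be the sum of the columns
in a uniformly random subset of $J_j$. The matrix $M'$ with columns
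$y_1,\ldots,y_\ell$ is a linear minor of $M$, hence is $k$-free. By
Lemma~\ref{lem:pivots}, we always have $\sum_{I\in\cR}\rk M'[I,[\ell]]<cn$. It is
thus enough to show that $\cost(I)\leq3\,\E\bigl[\rk M'[I,[\ell]]\bigr]$ for each
$I\in\cR$.

Fix $I$, and restrict all column vectors to $I$. Let $W_j$ be the span of
$y_1,\ldots,y_j$, with $W_0=\{0\}$, so that $\rk M'[I,[\ell]]=\dim W_\ell$. Let
$\cS$ be the set of parts $J_j$ that contain a column outside $W_{j-1}$. The
columns of all the other parts lie in $W_\ell$, so
\[
\cost(I)\leq|\cS|+\dim W_\ell .
\]
Condition on $y_1,\ldots,y_{j-1}$, and suppose that $J_j$ contains a column
$z\notin W_{j-1}$. Pair up the subsets of $J_j$ that differ only in $z$. The two
sums of a pair differ by $z$, so they are not both in $W_{j-1}$. Hence
$\dim W_j>\dim W_{j-1}$ with conditional probability at least $1/2$. Summing over
$j$ gives $\E|\cS|\leq2\,\E[\dim W_\ell]$, and therefore
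$\cost(I)\leq3\,\E[\dim W_\ell]$.
\end{proof}

\section{Bounded twin-width versus linear-minor freeness}\label{sec:equivalence}

We begin with the implication that does not need the previous section. Let
$s:=2d^2+5$, and let $N_d$ be the matrix formed by an $s\times s$ array of copies
of the identity matrix of order $d+2$.

\begin{lemma}\label{lem:easy}
If $\tww(M)\leq d$, then $M$ excludes $N_d$.
\end{lemma}

\begin{proof}
Suppose that $N_d$ is a linear minor of $M$. Grouping the parts of a witnessing
division $d+2$ at a time, we get a division of $M$ with $s$ row parts and $s$
column parts whose cells all have rank at least $d+2$. In particular, each part
has at least two elements. Say that $X\subseteq V$ \emph{covers} a part $I$ if
$\min X\leq\min I$ and $\max I\leq\max X$. A set that covers no part meets at most
two parts.

In a $d$-sequence, take the first partition in which some block $X$ covers some
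part $I$. This is not the partition into singletons, and $X$ is the block just
created. So $X$ meets at most four parts, and every other block meets at most two.
Any other block meeting $I$ has an element strictly between $\min X$ and $\max X$,
hence is a red neighbor of $X$. Thus at most $d+1$ blocks meet $I$.

By symmetry, assume that $I$ is a row part. At most $d^2$ blocks other than $X$
are within distance $2$ of $X$ in the red graph. Together with $X$ they meet at
most $2d^2+4<s$ parts, so they miss some column part $J$. Every block meeting $I$
is then homogeneous with every block meeting~$J$. Hence $M[I,J]$ has at most $d+1$
distinct rows, although its rank is at least $d+2$.
\end{proof}

For the converse, let $r\geq1$ be an integer. An \emph{$r$-chain} of $M$ is a
sequence of divisions that goes by single fusions from the division into
singletons to $(\{R\},\{C\})$, and in which every part has cost at most $r$.

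\begin{lemma}\label{lem:chain}
Every $k$-free matrix has a $9c$-chain.
\end{lemma}

\begin{proof}
In the division into singletons, all costs are at most $1$. Fusing two row parts
leaves the costs of the other row parts unchanged. It does not increase the cost
of a column part either, since we may discard the new parts containing those
previously discarded. The same goes for fusing two column parts. So it suffices to
find, in any division other than $(\{R\},\{C\})$, a fusion whose new part has cost
at most $9c$.

By symmetry, assume that there are $n\geq2$ row parts and at most $n$ column
parts. Form $\lfloor n/2\rfloor$ disjoint pairs of consecutive row parts, and
apply Lemma~\ref{lem:cost} to the division in which all these pairs are fused. One
of the fused pairs has cost at most $3cn/\lfloor n/2\rfloor\leq9c$. Its cost does
not depend on the other row parts, so we may fuse this pair alone.
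\end{proof}

It remains to turn a chain into a contraction sequence.

\begin{lemma}\label{lem:sequence}
If a matrix $M$ over $\F_q$ has an $r$-chain, then $\tww(M)\leq2(r+1)q^{r^2}$.
\end{lemma}

\begin{proof}
Call a cell \emph{light} if its rank is at most $r$, and \emph{heavy} otherwise.
For each division $\cD$ of the chain, define a partition $\cP(\cD)$ of $V$ as
follows. Two rows are in the same block if they belong to the same part and agree
on all the light cells of that part, and likewise for columns.

Let $I$ be a row part of $\cD$, and let $\cS$ attain its cost. The cell $M[I,J]$ is
light whenever $J\notin\cS$, so $I$ has at most $r$ heavy cells. The light cells of
$I$ together form a matrix of rank at most
\[
\rk M\bigl[I,\,C\setminus{\textstyle\bigcup}\cS\bigr]+r|\cS|
\leq r\cost(I)\leq r^2 .
\]
Hence $I$ is split into at most $t:=q^{r^2}$ blocks. Both bounds hold for column
parts as well.

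Let $\cD'$ follow $\cD$ in the chain. A light cell of $\cD'$ is a union of light
cells of $\cD$, so $\cP(\cD)$ refines $\cP(\cD')$. Go from $\cP(\cD)$ to
$\cP(\cD')$ by merging two blocks at a time, in any order. Throughout, each part of
$\cD'$ is a union of at most $2t$ blocks. Consider two blocks $X\subseteq I$ and
$Y\subseteq J$, where $I<J$ are parts of $\cD'$. If $I,J$ are both row parts or both
column parts, then $X,Y$ are homogeneous. If $M[I,J]$ is a light cell, then the
rows of $X$ agree on $J$ and the columns of $Y$ agree on $I$, so $M[X,Y]$ is
constant and $X,Y$ are again homogeneous. The red neighbors of a block thus lie in
its own part or in the at most $r$ parts forming a heavy cell with it. There are at
most $2t(r+1)$ of them.

The first division of the chain gives the partition into singletons. The last one
gives at most $2t$ blocks, which we merge arbitrarily.
\end{proof}

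\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bounds}]
Item $(i)$ of Theorem~\ref{thm:bounds} is Lemma~\ref{lem:easy}. By
Lemmas~\ref{lem:chain} and~\ref{lem:sequence}, a $k$-free matrix over $\F_q$ has
twin-width at most $2(9c+1)q^{81c^2}$, where $c=\mt(k^2)=2^{\Oo(k^2)}$. This is
item~$(ii)$.

By $(i)$, all the members of a class of bounded twin-width exclude one and the same
matrix. Conversely, suppose that all the members of $\mathcal M$ exclude $N$. Pad
$N$ with zero rows or columns into a $k\times k$ matrix, which they exclude as
well. By $(ii)$, $\mathcal M$ has bounded twin-width.
\end{proof}

Since the linear minor relation is transitive, Theorem~\ref{thm:main} also shows
that the linear minors of a class of bounded twin-width have bounded twin-width.
This is the statement obtained by a transduction in~\cite{TW5}.

\begin{remark}
Finiteness of the field is used only to count blocks in
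Lemma~\ref{lem:sequence}. In particular, Lemma~\ref{lem:chain} decomposes the
$k$-free matrices over every field, including $\mathbb Q$.
\end{remark}

\section{Products of matrices of bounded twin-width}\label{sec:product}

To bound the twin-width of a product, we run the greedy fusion on both factors at
once.

\begin{lemma}\label{lem:product}
Let $A$ and $B$ be $k$-free matrices indexed by $R\times Z$ and $Z\times C$,
respectively, and let $r:=18c$. Then $AB$ has an $r^2$-chain.
\end{lemma}

\begin{proof}
We maintain partitions of $R$, $Z$, and $C$ into intervals, starting from
singletons. They define divisions of $A$, $B$, and $AB$. A part of $R$ has a cost in
$A$, a part of $C$ has a cost in $B$, and a part of $Z$ has a cost in each. We keep
all these costs at most $r$, as in Lemma~\ref{lem:chain}. Among the three
partitions, take one with the largest number $n$ of parts. If $n\geq2$, form
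$\lfloor n/2\rfloor$ disjoint pairs of its consecutive parts. By
Lemma~\ref{lem:cost}, the costs of their unions add up to at most $6cn$, so one pair
can be fused with its one or two costs at most $18c$. We continue until $n=1$.

At any stage, let $I$ be a part of $R$, and let $\cS$ attain its cost in $A$. For
each $K\in\cS$, let $\cS_K$ attain the cost of $K$ in $B$. Obtain $Z'$ from $Z$ by
removing the parts in $\cS$, and $C'$ from $C$ by removing the parts in all the
sets $\cS_K$. Then
\[
(AB)[I,C']=A[I,Z']\,B[Z',C']+\sum_{K\in\cS}A[I,K]\,B[K,C'].
\]
The cost of $I$ in $AB$ is therefore at most
\[
\rk A[I,Z']+\sum_{K\in\cS}\bigl(|\cS_K|+\rk B[K,C']\bigr)
\leq\rk A[I,Z']+r|\cS|\leq r^2 .
\]
The parts of $C$ are handled symmetrically. After deleting repetitions, the
successive divisions of $AB$ form an $r^2$-chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:easy}, both factors are $k$-free for $k=(d+2)(2d^2+5)$.
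Lemmas~\ref{lem:product} and~\ref{lem:sequence} give
$\tww(AB)\leq2(r^2+1)q^{r^4}$, where $r=18\mt(k^2)$.
\end{proof}

This bound is doubly exponential in a polynomial of $d$. The longer algorithmic
construction in~\cite[Section 8]{TW5} has a single-exponential dependence on $d$,
which we do not recover.

\end{document}
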